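\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ld}{\Delta_\Omega}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\numberwithin{equation}{section}

\title[Failure of the dispersive estimate]{Failure of the dispersive estimate outside a smooth convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a compact convex obstacle in $\R^3$, with $C^\infty$ boundary and positive curvature at all points but one, outside of which the dispersive estimate for the Dirichlet Schr\"odinger equation is false. Indeed, at every time $t\neq0$ the flow carries some bounded integrable function to an unbounded one. This answers a question of Killip, Visan, and Zhang in dimension three, where the estimate is known to hold outside a ball and was expected to hold in general.

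The frequency-localized dispersive estimate and the Euclidean pointwise bound on the resolvent fail as well. We also prove that the dispersive estimate fails for a generic $C^2$ obstacle of everywhere positive curvature, and that for $d\geq4$ the $L^{p'}\to L^p$ estimate can fail for all $p>\frac{2(d-1)}{d-3}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$, let $K\subset\R^d$ be a compact convex body, and let $\Omega=\R^d\setminus K$. We write $-\ld$ for the self-adjoint operator on $L^2(\Omega)$ associated to the form $\int|\nabla f|^2$ on $H^1_0(\Omega)$. Its domain consists of those $f\in H^1_0(\Omega)$ for which $\Delta f\in L^2(\Omega)$. Functions on $\Omega$ are extended by zero to $\R^d$, and $\Delta$ without a subscript denotes the Laplacian on $\R^d$.

When there is no obstacle, the Schr\"odinger propagator has an explicit kernel, which gives
\begin{equation}\label{E:free}
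\|e^{it\Delta}f\|_{L^p(\R^d)}\lesssim|t|^{-d(\frac12-\frac1p)}\|f\|_{L^{p'}(\R^d)}\qtq{for}2\leq p\leq\infty.
\end{equation}
The case $p=\infty$ is the dispersive estimate. It implies all the Strichartz inequalities \cite{KT} and is a basic tool in the large-data theory of nonlinear Schr\"odinger equations. This paper concerns the following question: if $K$ is smooth and convex, must we have
\begin{equation}\label{E:disp}
\|e^{it\ld}f\|_{L^\infty(\Omega)}\lesssim_K|t|^{-\frac d2}\|f\|_{L^1(\Omega)}\,?
\end{equation}

The question was raised by Killip, Visan, and Zhang in \cite[\S2]{KVZ:riesz}, in connection with their proof \cite{KVZ:nls} of scattering for the quintic equation in three-dimensional exterior domains. They expected a positive answer on the grounds of geometric optics: a ray meets a convex obstacle at most once, and reflection only makes neighbouring rays diverge faster.

Considerable evidence has accumulated in dimension three. When $\partial K$ is smooth and has positive curvature, the Euclidean non-endpoint Strichartz estimates hold; this is due to Smith and Sogge \cite{SS} for waves and to Ivanovici \cite{I:str} for the Schr\"odinger equation. Li, Smith, and Zhang \cite{LSZ} proved \eqref{E:disp} for radial functions outside a ball in $\R^3$. Ivanovici and Lebeau \cite{IL} then announced \eqref{E:disp} for all smooth obstacles in $\R^3$ with positive curvature, and a full proof for the ball is given in \cite{I:ball}. These two papers also show that \eqref{E:disp} fails outside a ball when $d\geq4$. The cause is the Poisson--Arago spot, where the Euclidean decay rate is violated at short times by a power proportional to $d-3$. That phenomenon costs nothing in $\R^3$, and we are not aware of any earlier convex counterexample there.

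We will show that the answer is nevertheless negative in three dimensions, and that the failure occurs at every time.

\begin{theorem}\label{T:main}
For each $d\geq3$ there is a compact convex body of revolution $K\subset\R^d$, whose boundary is $C^\infty$ and has positive principal curvatures except at one point, such that the following hold for every $t\neq0$.
\begin{itemize}
\item[(i)] There exists $f\in L^1(\Omega)\cap L^\infty(\Omega)$ with $e^{it\ld}f\notin L^\infty(\Omega)$.
\item[(ii)] If $d\geq4$ and $\frac{2(d-1)}{d-3}<p\leq\infty$, then $e^{it\ld}$ is not bounded from $L^{p'}(\Omega)$ to $L^p(\Omega)$.
\end{itemize}
\end{theorem}

Thus no function of $t$ can be substituted for $|t|^{-d/2}$ in \eqref{E:disp}, even if one considers only large times. Nor does it help to localize in frequency. To state this, fix $\psi\in C_c^\infty((0,\infty))$ with $\psi(1)=1$ and let $P_N^\Omega:=\psi(\sqrt{-\ld}/N)$; the Littlewood--Paley projections of \cite{KVZ:riesz} are of this form.

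\begin{corollary}\label{C:more}
The obstacle in Theorem~\ref{T:main} can be chosen so that, in addition,
\begin{equation}\label{E:LP}
\sup_{N\in2^\Z}\bigl\|P_N^\Omega e^{it\ld}\bigr\|_{L^1\to L^\infty}=\infty\qtq{for every}t\neq0,
\end{equation}
and so that, when $d=3$, there is no constant $C$ for which the resolvent kernel obeys
\begin{equation}\label{E:res}
\bigl|(-\ld-z)^{-1}(x,y)\bigr|\leq\frac{C}{|x-y|}\qtq{for all}z\in\C\setminus[0,\infty).
\end{equation}
\end{corollary}

One might suspect that the flat point is solely to blame. Our second theorem shows that positive curvature does not suffice either, if the boundary is only $C^2$. Let $\KK$ denote the set of convex bodies that contain the origin in their interior and have a $C^2$ boundary with positive principal curvatures. Identifying a body with its radial function makes $\KK$ an open subset of $C^2(S^{d-1})$.

\begin{theorem}\label{T:generic}
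Let $d\geq3$.
\begin{itemize}
\item[(i)] Let $K\in\KK$ be smooth, for example a ball, and let $N\geq1$. Every neighbourhood of $K$ in $\KK$ contains a smooth body whose exterior $\tilde\Omega$ satisfies
$$
\bigl\|e^{it\Delta_{\tilde\Omega}}\bigr\|_{L^1\to L^\infty}\geq N|t|^{-\frac d2}\qtq{whenever}N^{-1}\leq|t|\leq N.
$$
\item[(ii)] For all $K$ in a dense $G_\delta$ subset of $\KK$, the operator $e^{it\ld}$ is unbounded from $L^1(\Omega)$ to $L^\infty(\Omega)$ for every $t\neq0$.
\end{itemize}
\end{theorem}

In the three-dimensional theorem announced in \cite{IL}, therefore, the curvature cannot be allowed to vanish even at a single point, and smoothness cannot be relaxed to $C^2$.

The proofs rest on two observations. The first is that a wave packet of momentum $k\gg1$, striking a piece of boundary $x_d=-\Gamma(x')/(2k)$ head on, is simply reflected and multiplied by $e^{i\Gamma(x')}$. This is proved in Section~\ref{S:reflect}. Convexity of the obstacle requires only that $\Gamma$ be convex. Moreover, because of the factor $1/k$, an arbitrarily complicated $\Gamma$ can be imprinted on a surface at negligible cost in any $C^n$ norm.

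The second observation is that a uniformly convex phase can produce a large oscillatory integral. In two variables, and for small $\delta>0$, the function
$$
2|\zeta|^2+\delta\,\frac{\sin(2|\zeta|^2)}{|\zeta|^2}
$$
has Hessian close to $4I$ on the annulus $1\leq|\zeta|\leq R$. Geometric optics thus regards it as an ordinary diverging mirror. However, the ripple resonates with the quadratic term. Each dyadic annulus sends a wave of amplitude comparable to $\delta$ to the same point on the axis, and these waves arrive in phase, for a total of $\delta\log R$. This is the content of Section~\ref{S:zone}. In Section~\ref{S:main} we place infinitely many such mirrors on a single smooth obstacle. Theorem~\ref{T:generic} and Corollary~\ref{C:more} are proved in Sections~\ref{S:generic} and~\ref{S:freq}.

Both observations have antecedents. High-velocity wave packets were used to probe a scatterer by Enss and Weder \cite{EW}, and reflected wave packets are analyzed in \cite{KVZ:nls}. Our ripple is a weak version of the phase zone plate of optics \cite{Wood}. The idea of defeating the dispersive estimate with a perturbation that oscillates in step with the phase of the free kernel appears in the work of Goldberg and Visan \cite{GV}, who treated potentials of low regularity in dimensions $d\geq4$. What is new here is that such a resonance is compatible with convexity and smoothness of an obstacle, and that it accumulates over scales in dimension three.

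We prove no positive results, and several questions remain. Our examples say nothing about finite $p$ when $d=3$, or about $p\leq\frac{2(d-1)}{d-3}$ when $d\geq4$; this includes every exponent that occurs in the Strichartz inequalities. They do not apply to real-analytic obstacles. Finally, they have no analogue in the plane, since in one variable van der Corput's lemma bounds the oscillatory integral for every uniformly convex phase. We do not know whether \eqref{E:disp} holds outside all convex planar obstacles.

\subsection*{Notation}
We write $x=(x',x_d)\in\R^{d-1}\times\R$ and $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. In any dimension, $\eta$ denotes a fixed smooth radial cutoff with $0\leq\eta\leq1$ that equals one on $\{|x|\leq1\}$ and vanishes on $\{|x|\geq2\}$.

\section{Reflection of fast wave packets}\label{S:reflect}

For $\kappa\in\R$ we define the Galilean boost in the vertical direction by
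$$
[B_\kappa(t)g](x):=e^{i\kappa x_d-i\kappa^2t}g(x',x_d-2\kappa t).
$$
It is an isometry of every $L^p(\R^d)$, and for any smooth function $g(t,x)$,
\begin{equation}\label{E:boost}
(i\partial_t+\Delta)B_\kappa(t)g=B_\kappa(t)(i\partial_t+\Delta)g.
\end{equation}

\begin{definition}
Let $D\subset\R^{d-1}$ be open, let $\Gamma:D\to\R$ be smooth, and let $k\geq1$. We say that $K$ \emph{presents the mirror} $(D,\Gamma,k)$ if $K\subset\{x_d\leq0\}$ and
$$
\max\{x_d:(x',x_d)\in K\}=-\frac{\Gamma(x')}{2k}\qtq{for all}x'\in D.
$$
\end{definition}

It is important for us that the error in the next proposition does not depend on the rest of the obstacle.

\begin{proposition}[Reflection at high velocity]\label{P:mirror}
Suppose $K$ presents the mirror $(D,\Gamma,k)$. Given $v\in C_c^\infty(D\times\R)$, let $w(x):=e^{i\Gamma(x')}v(x',-x_d)$ and
$$
u^-(t):=B_{-k}(t)e^{it\Delta}v,\qquad u^+(t):=-B_k(t)e^{it\Delta}w.
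$$
Then for all $k^{-1/2}\leq\tau,\tau'\leq k^3$,
\begin{equation}\label{E:mirror}
\bigl\|e^{i(\tau+\tau')\ld}\bigl[1_\Omega\,u^-(-\tau)\bigr]-u^+(\tau')\bigr\|_{L^2(\R^d)}\leq Ck^{-\frac12}.
\end{equation}
The constant $C$ depends only on $d$, on a compact subset of $D\times\R$ containing $\supp v$, and on bounds for the $C^{11}$ norms of $v$ and $\Gamma$ on that set.
\end{proposition}

\begin{proof}
Implicit constants in this proof have the same dependence as $C$. The left-hand side of \eqref{E:mirror} is at most $2\|v\|_{L^2}$, so we may assume that $k$ is large. Put $T:=k^{-1/2}$.

If $y(t)$ is $C^1$ with values in $L^2(\Omega)$ and continuous with values in the domain of $\ld$, then Duhamel's formula gives
\begin{equation}\label{E:duhamel}
\bigl\|e^{i(t_2-t_1)\ld}y(t_1)-y(t_2)\bigr\|_{L^2(\Omega)}\leq\int_{t_1}^{t_2}\|(i\partial_t+\Delta)y(t)\|_{L^2(\Omega)}\,dt.
\end{equation}
We apply this on the intervals $[-\tau,-T]$, $[-T,T]$, and $[T,\tau']$.

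\textbf{Step 1: Free flight.} The identity $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$ yields
$$
\bigl\|\langle x\rangle^{10}e^{it\Delta}w\bigr\|_{H^1(\R^d)}\lesssim\langle t\rangle^{10}.
$$
If $t\geq T$ and $x_d\leq2$, then $|x_d-2kt|\geq kt$. As $\langle t\rangle/(kt)\lesssim k^{-1/2}$ for such $t$, we obtain
\begin{equation}\label{E:tail}
\|u^+(t)\|_{H^1(\{x_d<2\})}\lesssim k\Bigl(\frac{\langle t\rangle}{kt}\Bigr)^{10}\lesssim k^{-4}\qtq{for}t\geq T.
\end{equation}

Let $\chi(x_d)$ be a smooth cutoff that vanishes for $x_d\leq1$ and equals one for $x_d\geq2$. Since $K\subset\{x_d\leq0\}$, the function $\chi u^+(t)$ lies in the domain of $\ld$. By \eqref{E:boost},
$$
(i\partial_t+\Delta)(\chi u^+)=2\chi'\,\partial_{x_d}u^++\chi''u^+.
$$
We apply \eqref{E:duhamel} on $[T,\tau']$, which has length at most $k^3$, and use \eqref{E:tail} both for the integrand and to remove the cutoff. This gives
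\begin{equation}\label{E:after}
\bigl\|e^{i(\tau'-T)\ld}[1_\Omega u^+(T)]-u^+(\tau')\bigr\|_{L^2(\R^d)}\lesssim k^{-1}.
\end{equation}
The bound \eqref{E:tail} holds equally for $u^-(t)$ when $t\leq-T$, and so
\begin{equation}\label{E:before}
\bigl\|e^{i(\tau-T)\ld}[1_\Omega u^-(-\tau)]-1_\Omega u^-(-T)\bigr\|_{L^2(\Omega)}\lesssim k^{-1}.
\end{equation}

\textbf{Step 2: The collision.} Let $h:=-\Gamma/(2k)$ and
$$
\mathcal C:=\{x:x'\in D,\ x_d>h(x')\}\subset\Omega.
$$
Writing $v_h(x):=v(x',x_d-h(x'))$ and $w_h(x):=w(x',x_d-h(x'))$, we define
$$
y(t):=1_{\mathcal C}\bigl[B_{-k}(t)v_h-B_k(t)w_h\bigr].
$$
On the graph $x_d=h(x')$, the expression in brackets equals
$$
e^{-ik^2t}\bigl[e^{-ikh}-e^{ikh}e^{i\Gamma}\bigr]v(x',2kt),
$$
which is zero because $\Gamma=-2kh$. The support of $y(t)$ is compact and meets $\partial\mathcal C$ only along this graph, which is part of $K$. Thus $y(t)$ is Lipschitz on $\R^d$, vanishes on $K$, and is smooth in $\Omega$ with bounded Laplacian. In particular, it lies in the domain of $\ld$. By \eqref{E:boost},
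\begin{equation}\label{E:resid}
\|(i\partial_t+\Delta)y(t)\|_{L^2(\Omega)}\leq\|\Delta v_h\|_{L^2}+\|\Delta w_h\|_{L^2}\lesssim1.
\end{equation}

At time $-T$, the function $B_{-k}(-T)v_h$ is supported where $x_d=2k^{1/2}+O(1)$, while $B_k(-T)w_h$ is supported where $x_d=-2k^{1/2}+O(1)$. Hence $y(-T)=B_{-k}(-T)v_h$. Now $\|v_h-v\|_{L^2}\lesssim k^{-1}$ and $\|e^{-iT\Delta}v-v\|_{L^2}\lesssim T$. Arguing in the same way at time $T$, we find
$$
\|y(-T)-u^-(-T)\|_{L^2}+\|y(T)-u^+(T)\|_{L^2}\lesssim T.
$$
Together with \eqref{E:duhamel} and \eqref{E:resid}, this shows that
\begin{equation}\label{E:during}
\bigl\|e^{2iT\ld}[1_\Omega u^-(-T)]-1_\Omega u^+(T)\bigr\|_{L^2(\Omega)}\lesssim k^{-\frac12}.
\end{equation}

The proposition follows from \eqref{E:before}, \eqref{E:during}, \eqref{E:after}, and the unitarity of $e^{it\ld}$.
\end{proof}

\section{Zone plates}\label{S:zone}

Fix a positive definite quadratic form $q$ on $\R^{d-1}$ and let $Q(\zeta):=|\zeta|^2+q(\zeta)$. From now on, constants depend only on $d$ and $q$ unless we indicate otherwise. For $R\geq4$ we define
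$$
a_R(\zeta):=\eta(\zeta/R)-\eta(\zeta)\qtq{and}b_R(\zeta):=a_R(\zeta)\,\frac{\sin Q(\zeta)}{|\zeta|^2}.
$$
Note that $0\leq a_R\leq1$, that $a_R=1$ when $2\leq|\zeta|\leq R$, and that $a_R$ is supported where $1\leq|\zeta|\leq2R$. This support is a compact subset of
$$
D_R:=\{\zeta\in\R^{d-1}:\tfrac12<|\zeta|<3R\}.
$$
Lastly, we set
$$
\Lambda(R):=\begin{cases}\log R&\text{if }d=3,\\ R^{d-3}&\text{if }d\geq4.\end{cases}
$$

\begin{lemma}[Resonant ripples]\label{L:zone}
Uniformly for $R\geq4$ and $2\leq p\leq\infty$,
\begin{equation}\label{E:ab}
\|b_R\|_{C^2(\R^{d-1})}\lesssim1\qtq{and}\|\hat a_R\|_{L^{p'}(\R^{d-1})}\lesssim R^{\frac{d-1}p}.
\end{equation}
Moreover, there are constants $c,C>0$ so that for all $0<\delta\leq1$,
\begin{equation}\label{E:zone}
\biggl|\int_{\R^{d-1}}e^{i[Q(\zeta)+\delta b_R(\zeta)]}a_R(\zeta)\,d\zeta\biggr|\geq c\,\delta\Lambda(R)-C.
\end{equation}
\end{lemma}

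\begin{proof}
For $|\zeta|\geq1$ and $j\leq2$ we have $|\nabla^ja_R|\lesssim|\zeta|^{-j}$ and $|\nabla^j\sin Q|\lesssim|\zeta|^j$. This gives the first bound in \eqref{E:ab}. The second follows by scaling, since $a_R$ is the difference of two dilates of $\eta$.

We turn to \eqref{E:zone}. Writing $\beta:=\delta b_R$, we have
$$
\beta\sin Q=\delta a_R\frac{\sin^2Q}{|\zeta|^2}\geq0\qtq{and}\beta^2=\frac{\delta a_R}{|\zeta|^2}\,\beta\sin Q\leq\beta\sin Q.
$$
By Taylor's theorem,
$$
\cos(Q+\beta)\leq\cos Q-\beta\sin Q+\tfrac12\beta^2\leq\cos Q-\tfrac12\beta\sin Q.
$$
Multiplying by $a_R$ and integrating, we obtain
\begin{equation}\label{E:re}
\Rea\int e^{i(Q+\beta)}a_R\,d\zeta\leq\biggl|\int e^{iQ}a_R\,d\zeta\biggr|-\frac\delta2\int_{2\leq|\zeta|\leq R}\frac{\sin^2Q(\zeta)}{|\zeta|^2}\,d\zeta.
\end{equation}

The Fourier transform of $e^{iQ}$ is a bounded function. Hence the first term on the right is $O(\|\hat a_R\|_{L^1})=O(1)$. For the second, we use polar coordinates $\zeta=\sqrt s\,\omega$:
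$$
\int_{2\leq|\zeta|\leq R}\frac{\sin^2Q(\zeta)}{|\zeta|^2}\,d\zeta=\frac12\int_{S^{d-2}}\int_4^{R^2}\sin^2\bigl(sQ(\omega)\bigr)\,s^{\frac{d-5}2}\,ds\,d\omega.
$$
As $Q(\omega)\geq1$, the integral of $\sin^2(sQ(\omega))$ over any interval of length $\pi$ is at least $\pi/4$. On such an interval in $[4,\infty)$, the weight $s^{(d-5)/2}$ varies by a bounded factor. The last display is therefore $\gtrsim\int_4^{R^2}s^{(d-5)/2}\,ds\gtrsim\Lambda(R)$. Substituting this into \eqref{E:re} proves \eqref{E:zone}.
\end{proof}

\section{Failure of the dispersive estimate}\label{S:main}

We first combine the two preceding sections to show that one rippled mirror forces a large constant in the dispersive estimate. We then construct the obstacle.

\begin{proposition}\label{P:focus}
Let $0<\delta\leq1$ and $R\geq4$ satisfy $\delta\Lambda(R)\geq C_1$, where $C_1=C_1(d,q)$ is sufficiently large. Then there exists $k_0=k_0(d,q,\delta,R)$ with the following property. Suppose $K$ presents the mirror $(D_R,\Gamma,k)$, where $k\geq k_0$ and
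\begin{equation}\label{E:Gamma}
\Gamma=q+\delta b_R+e\qtq{with}\|e\|_{C^{11}(D_R)}\leq1\qtq{and}\sup_{D_R}e-\inf_{D_R}e\leq R^{-d}.
\end{equation}
Then for each $1\leq t\leq k^3$ there are $f\in C_c^\infty(\Omega)$ and a box $E\subset\R^d$ such that
\begin{equation}\label{E:fE}
\|f\|_{L^{p'}}\lesssim R^{\frac{d-1}p}\quad\text{for all }2\leq p\leq\infty,\qquad|E|\sim t^dR^{1-d},
\end{equation}
and
\begin{equation}\label{E:focus}
\frac1{|E|}\int_E\bigl|e^{it\ld}f\bigr|\,dx\gtrsim\delta\Lambda(R)\,t^{-\frac d2}.
\end{equation}
In particular,
\begin{equation}\label{E:norm}
t^{d(\frac12-\frac1p)}\bigl\|e^{it\ld}\bigr\|_{L^{p'}\to L^p}\gtrsim\delta\Lambda(R)\,R^{-\frac{2(d-1)}p}\qtq{for all}2\leq p\leq\infty.
\end{equation}
\end{proposition}

\begin{proof}
As $t\geq1$, we may choose $\tau\leq\tau'$ with
$$
\tau+\tau'=t\qtq{and}\frac1{4\tau}+\frac1{4\tau'}=1.
$$
Note that $\frac14<\tau\leq\frac12$ and $\frac t2\leq\tau'\leq t$. Fix a non-negative even function $\vartheta\in C_c^\infty((-1,1))$ that is not identically zero; then $\int e^{is^2}\vartheta(s)\,ds\neq0$. We will apply Proposition~\ref{P:mirror} with
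$$
v(x):=e^{i|x|^2/4\tau}\varphi(x),\qtq{where}\varphi(x):=a_R(x')\vartheta(x_d).
$$
The constant in \eqref{E:mirror} then depends only on $d$, $q$, and $R$. We write $C_R$ for any constant of this kind.

\textbf{Step 1: The initial data.} From the formula for the free propagator,
\begin{equation}\label{E:in}
[e^{-i\tau\Delta}v](x)=(-4\pi i\tau)^{-\frac d2}e^{-i|x|^2/4\tau}\,\hat\varphi\bigl(-\tfrac x{2\tau}\bigr).
\end{equation}
We define
\begin{equation}\label{E:f}
f:=B_{-k}(-\tau)\bigl[\eta(10x/k)\,e^{-i\tau\Delta}v\bigr].
\end{equation}
This function is supported in the ball of radius $k/5$ centered at $(0,2k\tau)$. That ball lies in $\{x_d>0\}$, and so $f\in C_c^\infty(\Omega)$. The bound on $f$ in \eqref{E:fE} follows from \eqref{E:in} and \eqref{E:ab}. As $\hat\varphi$ is a Schwartz function, we also have $\|f-u^-(-\tau)\|_{L^2}\leq C_Rk^{-1}$. Proposition~\ref{P:mirror} now gives
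\begin{equation}\label{E:close}
\bigl\|e^{it\ld}f-u^+(\tau')\bigr\|_{L^2(\R^d)}\leq C_Rk^{-\frac12}.
\end{equation}

\textbf{Step 2: The reflected wave.} As $v$ is even in $x_d$, we have $w=e^{i\Gamma}v$. By our choice of $\tau$ and $\tau'$,
\begin{equation}\label{E:out}
\bigl|[e^{i\tau'\Delta}w](x)\bigr|=(4\pi\tau')^{-\frac d2}\bigl|\Phi\bigl(\tfrac x{2\tau'}\bigr)\bigr|,
\end{equation}
where
$$
\Phi(\xi):=\int_{\R^d}e^{-i\xi\cdot z}e^{i|z|^2+i\Gamma(z')}\varphi(z)\,dz.
$$
In particular,
$$
\Phi(0)=\int_\R e^{is^2}\vartheta(s)\,ds\ \int_{\R^{d-1}}e^{i[Q+\delta b_R+e]}a_R\,d\zeta.
$$
By \eqref{E:Gamma}, replacing $e$ by one of its values changes the last integral by $O(R^{-d}R^{d-1})=O(1)$. If $C_1$ is large enough, Lemma~\ref{L:zone} therefore implies that
$$
M:=\|\Phi\|_{L^\infty}\gtrsim\delta\Lambda(R)\qtq{and}M\geq1.
$$

One integration by parts shows that $|\Phi(\xi)|\leq C_R\langle\xi\rangle^{-1}$. Thus $M=|\Phi(\xi_0)|$ for some $|\xi_0|\leq C_R$. Next, $\Phi$ is the Fourier transform of a function supported in $\{|z'|\leq2R,\ |z_d|\leq1\}$, so Bernstein's inequality gives
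$$
|\nabla_{\xi'}\Phi|\lesssim RM\qtq{and}|\partial_{\xi_d}\Phi|\lesssim M.
$$
Hence $|\Phi|\geq M/2$ on a box $E_0$ centered at $\xi_0$, with $d-1$ sides of length $\sim R^{-1}$ and one side of length $\sim1$. Let
\begin{equation}\label{E:E}
E:=(0,2k\tau')+2\tau'E_0.
\end{equation}
Then $|E|\sim t^dR^{1-d}$, and \eqref{E:out} shows that $|u^+(\tau')|\gtrsim Mt^{-d/2}$ on $E$.

\textbf{Step 3: Conclusion.} By \eqref{E:close} and the Cauchy--Schwarz inequality,
\begin{equation}\label{E:err}
\frac1{|E|}\int_E\bigl|e^{it\ld}f-u^+(\tau')\bigr|\,dx\leq C_Rk^{-\frac12}|E|^{-\frac12}\leq C_Rk^{-\frac12}t^{-\frac d2}.
\end{equation}
This proves \eqref{E:focus} once $k_0$ is large, uniformly in $t$. Finally, H\"older's inequality and \eqref{E:focus} give
$$
\|e^{it\ld}f\|_{L^p}\gtrsim|E|^{\frac1p}\delta\Lambda(R)\,t^{-\frac d2},
$$
which yields \eqref{E:norm} in view of \eqref{E:fE}.
\end{proof}

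We will apply this proposition to dilates of the obstacle. For $\mu>0$,
\begin{equation}\label{E:scale}
e^{it\ld}[f(\mu\,\cdot)]=\bigl[e^{i\mu^2t\Delta_{\mu\Omega}}f\bigr](\mu\,\cdot).
\end{equation}
Consequently, the left-hand side of \eqref{E:norm} is unchanged when $(\Omega,t)$ is replaced by $(\mu\Omega,\mu^2t)$. Note also that complex conjugation interchanges $e^{it\ld}$ and $e^{-it\ld}$, so it is enough to consider $t>0$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We take $q(\zeta)=|\zeta|^2$, so that $b_R$ is radial. By \eqref{E:ab}, we may fix $0<\delta\leq1$ so that the Hessian of $\delta b_R$ has operator norm at most one for every $R$. Let $R_n\to\infty$ be a sequence with $R_n\geq4$ and $\delta\Lambda(R_n)\geq C_1$. Then choose dyadic numbers $\mu_n$ with
\begin{equation}\label{E:mu}
\frac{3R_1}{\mu_1}\leq\frac12\qtq{and}\frac{3R_{n+1}}{\mu_{n+1}}\leq\frac1{4\mu_n}.
\end{equation}
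The annuli $A_n:=\mu_n^{-1}D_{R_n}$ are disjoint, lie in $\{|x'|\leq\frac12\}$, and shrink to the origin.

\textbf{Step 1: The profile.} Let $\rho:\R\to[0,\infty)$ be smooth, convex, and non-decreasing, with $\rho(s)=0$ for $s\leq\frac1{16}$ and $\rho(s)=s-c_0$ for $s\geq\frac14$. Here $0<c_0<1$. Given dyadic numbers $\frac12\geq\lambda_1>\lambda_2>\cdots$, we define
\begin{equation}\label{E:F}
F(x'):=\sum_{n=1}^\infty\mu_n^{-2}\Bigl[(\lambda_n-\lambda_{n+1})\,\rho\bigl(\mu_n^2|x'|^2\bigr)+\lambda_n\,\delta\,b_{R_n}(\mu_nx')\Bigr].
\end{equation}
We choose $\lambda_n$ so small that the $n$-th summand has norm at most $2^{-n}$ in $C^n(\{|x'|\leq2\})$, and so that
\begin{equation}\label{E:kn}
k_n:=\frac{\mu_n}{2\lambda_n}\geq k_0(d,q,\delta,R_n).
\end{equation}
Both requirements are upper bounds on $\lambda_n$ alone, so they can be met. For $|x'|\geq1$, the function $F$ is a quadratic polynomial. Thus $F$ is smooth and radial on $\R^{d-1}$, vanishes to infinite order at the origin, and obeys $|F|\leq1$ on the unit ball.

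Suppose $x'\in A_n$. If $j<n$, then $\mu_j|x'|\leq\frac14$ by \eqref{E:mu}, and so the $j$-th summand in \eqref{E:F} vanishes. If $j\geq n$, then $\mu_j|x'|>\frac12$, and so $\rho$ is evaluated where it is affine. If $j>n$, then also $\mu_j|x'|>2R_j$, and so $b_{R_j}(\mu_jx')=0$. Summing the telescoping series, we find
\begin{equation}\label{E:onAn}
F(x')=\lambda_n\mu_n^{-2}\bigl[|\mu_nx'|^2+\delta b_{R_n}(\mu_nx')-c_n\bigr]\qtq{for}x'\in A_n,
\end{equation}
for some constants $0\leq c_n\leq c_0$.

By \eqref{E:onAn} and our choice of $\delta$, we have $\nabla^2F\geq\lambda_nI$ on $A_n$. Near any other point $x'\neq0$, all the ripples vanish. There, each summand in \eqref{E:F} is convex, and those with $n$ large have positive definite Hessian. Hence $F$ is convex and non-negative, and $\nabla^2F(x')$ is positive definite for every $x'\neq0$.

\textbf{Step 2: The obstacle.} Let $\theta:\R\to[0,\infty)$ be smooth, with $\theta=0$ on $(-\infty,-\frac12]$, $\theta''>0$ on $(-\frac12,\infty)$, and $\theta(0)=1$. We define
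$$
K:=\{x:G(x)\leq1\},\qtq{where}G(x):=\theta\bigl(x_d+F(x')\bigr)+\theta\bigl(|x'|^2-x_d-2\bigr).
$$
The function $G$ is smooth and convex and vanishes at $(0,-1)$, so $1$ is a regular value. Moreover,
$$
K\subset\{x:|x'|^2-2\leq x_d\leq-F(x')\}.
$$
Thus $K$ is a smooth compact convex body of revolution contained in $\{x_d\leq0\}$.

At each point of $\partial K$, at least one of the two terms of $G$ is positive. Where the second is positive, its Hessian is positive definite. Where the first is positive, the same is true of its Hessian, provided $x'\neq0$. The only boundary point not covered by these two cases is the origin. Therefore the principal curvatures of $\partial K$ are positive everywhere else.

If $|x'|\leq\frac12$, then $|x'|^2+F(x')-2\leq-\frac34$, and so $G(x',-F(x'))=1$. Thus $(x',-F(x'))$ is the highest point of $K$ above $x'$. By \eqref{E:onAn} and \eqref{E:kn}, it follows that $\mu_nK$ presents the mirror
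$$
\bigl(D_{R_n},\ q+\delta b_{R_n}-c_n,\ k_n\bigr).
$$
This mirror obeys \eqref{E:Gamma}, with $e\equiv-c_n$.

\textbf{Step 3: Unboundedness.} Fix $t>0$. Since $k_n\geq\mu_n\to\infty$, we have $1\leq\mu_n^2t\leq k_n^3$ for all large $n$. We may therefore apply Proposition~\ref{P:focus} to $\mu_nK$ at time $\mu_n^2t$. By \eqref{E:norm} and \eqref{E:scale},
$$
t^{d(\frac12-\frac1p)}\bigl\|e^{it\ld}\bigr\|_{L^{p'}\to L^p}\gtrsim\Lambda(R_n)\,R_n^{-\frac{2(d-1)}p}.
$$
If $d\geq4$ and $p>\frac{2(d-1)}{d-3}$, the right-hand side tends to infinity. This proves (ii).

For (i), let $f$ and $E$ be given by the same application of Proposition~\ref{P:focus}. Put $f_n:=\mu_n^df(\mu_n\,\cdot)$ and $E_n:=\mu_n^{-1}E$. Then $\|f_n\|_{L^1}\lesssim1$, and \eqref{E:scale} gives
$$
\frac1{|E_n|}\int_{E_n}\bigl|e^{it\ld}f_n\bigr|\,dx\gtrsim\Lambda(R_n)\,t^{-\frac d2}.
$$
Moreover, $|E_n|\sim(\mu_nt)^dR_n^{1-d}\to\infty$, because $\mu_n/R_n\to\infty$ by \eqref{E:mu}. For large $n$, the functions
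$$
g_n:=|E_n|^{-1}1_{E_n}\sgn\bigl(e^{it\ld}f_n\bigr)
$$
thus obey $\|g_n\|_{L^1}\leq1$ and $\|g_n\|_{L^\infty}\leq1$. On the other hand,
$$
\|e^{-it\ld}g_n\|_{L^\infty}\gtrsim\bigl|\langle f_n,e^{-it\ld}g_n\rangle\bigr|=\bigl|\langle e^{it\ld}f_n,g_n\rangle\bigr|\gtrsim\Lambda(R_n)\,t^{-\frac d2}\longrightarrow\infty.
$$
Hence $e^{\pm it\ld}$ are not bounded from $L^1\cap L^\infty$ to $L^\infty$. These operators are continuous on $L^2$, into which $L^1\cap L^\infty$ embeds. By the closed graph theorem, they cannot map all of $L^1\cap L^\infty$ into $L^\infty$. This proves (i).
\end{proof}

\section{Obstacles with positive curvature}\label{S:generic}

In the preceding construction, smoothness was achieved by sending the curvature of the $n$-th mirror to zero. If we ask only for control of two derivatives, the curvature can be held fixed. The reason is that \eqref{E:ab} is uniform in $R$: we may make $\delta$ as small as we wish and compensate by taking $R$ large.

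\begin{proof}[Proof of Theorem~\ref{T:generic}(i)]
Rigid motions do not affect the norms in question. We may therefore choose coordinates in which $K\subset\{x_d\leq0\}$ and, near the origin, $\partial K$ is the graph $x_d=-F(x')$. Here $F$ is smooth and
$$
F(x')=\tfrac12q(x')+O(|x'|^3)
$$
for a positive definite quadratic form $q$. Let $b_R$ be the ripple associated to this $q$. For $\mu\gg R$, we modify $\partial K$ near the origin by replacing $F$ with
$$
\tilde F(x'):=F(x')+\tfrac12\delta\mu^{-2}b_R(\mu x').
$$
By \eqref{E:ab}, we have $\|\tilde F-F\|_{C^2}\lesssim\delta$, uniformly in $R$ and $\mu$. We fix $\delta$ so small that the resulting smooth body $\tilde K$ always lies in the prescribed neighbourhood of $K$ in $\KK$. In particular, $\tilde K$ is convex. As $\tilde F=F$ near $x'=0$, we still have $\tilde K\subset\{x_d\leq0\}$.

The dilate $\mu\tilde K$ presents the mirror $(D_R,\,q+\delta b_R+e,\,\mu)$, where
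$$
e(\zeta):=2\mu^2F(\zeta/\mu)-q(\zeta).
$$
For fixed $R$, Taylor's theorem shows that $e\to0$ in $C^{11}(D_R)$ as $\mu\to\infty$. Thus, if $\delta\Lambda(R)\geq C_1$ and $\mu$ is large, Proposition~\ref{P:focus} and \eqref{E:scale} yield
$$
t^{\frac d2}\bigl\|e^{it\Delta_{\tilde\Omega}}\bigr\|_{L^1\to L^\infty}\gtrsim\delta\Lambda(R)\qtq{for all}\mu^{-2}\leq t\leq\mu.
$$
The claim follows by choosing first $R$ and then $\mu$ sufficiently large.
\end{proof}

To pass from large constants to infinite ones, we need the flow to depend continuously on the obstacle.

\begin{lemma}\label{L:cont}
Suppose $K_j\to K$ in $\KK$ and $t_j\to t$. Then for all $f,g\in C_c^\infty(\Omega)$,
$$
\langle e^{it_j\Delta_{\Omega_j}}f,g\rangle\longrightarrow\langle e^{it\ld}f,g\rangle,\qtq{where}\Omega_j:=\R^d\setminus K_j.
$$
\end{lemma}

\begin{proof}
For large $j$ we have $f\in C_c^\infty(\Omega_j)$. The functions $u_j(s):=e^{is\Delta_{\Omega_j}}f$ then obey
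$$
\|u_j(s)\|_{H^1(\R^d)}=\|f\|_{H^1}\qtq{and}\|\partial_su_j(s)\|_{L^2(\R^d)}=\|\Delta f\|_{L^2}.
$$
By the theorems of Rellich and Arzel\`a--Ascoli, every subsequence has a further subsequence that converges in $L^2_{\mathrm{loc}}(\R^d)$, locally uniformly in $s$. The limit $u$ is bounded in $H^1(\R^d)$ and Lipschitz in $L^2(\R^d)$, and $u(0)=f$.

Each compact subset of the interior of $K$ is eventually contained in $K_j$. Thus $u(s)$ vanishes almost everywhere on $K$, and as $\partial K$ is $C^2$, we deduce that $u(s)\in H^1_0(\Omega)$. Similarly, each compact subset of $\Omega$ is eventually contained in $\Omega_j$, so $i\partial_su+\Delta u=0$ as distributions on $\R\times\Omega$. It follows that $u(s)$ lies in the domain of $\ld$ for almost every $s$, and hence that $\|u(s)-e^{is\ld}f\|_{L^2}^2$ has zero derivative. Therefore $u(s)=e^{is\ld}f$, which proves the lemma.
\end{proof}

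\begin{proof}[Proof of Theorem~\ref{T:generic}(ii)]
For each integer $N\geq1$, let $\KK_N$ be the set of $K\in\KK$ for which there exists $t\in[N^{-1},N]$ with
$$
|\langle e^{it\ld}f,g\rangle|\leq N\|f\|_{L^1}\|g\|_{L^1}\qtq{for all}f,g\in C_c^\infty(\Omega).
$$
By Lemma~\ref{L:cont} and the compactness of $[N^{-1},N]$, this set is closed. Smooth bodies are dense in $\KK$, so part (i) shows that $\KK_N$ has empty interior. As $\KK$ is an open subset of a Banach space, the Baire category theorem implies that $\KK\setminus\bigcup_N\KK_N$ is a dense $G_\delta$. For every $K$ in this set, $e^{it\ld}$ is unbounded from $L^1$ to $L^\infty$ for all $t>0$, and hence for all $t\neq0$.
\end{proof}

\section{Frequency localization and the resolvent}\label{S:freq}

The initial data \eqref{E:f} is concentrated very near the energy $k^2$. We now use this to prove Corollary~\ref{C:more}. Twice below we will increase the threshold $k_0$ of Proposition~\ref{P:focus}. This is permissible, because it affects the construction of $K$ only through the upper bound \eqref{E:kn} on $\lambda_n$.

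\begin{proof}[Proof of Corollary~\ref{C:more}]
We keep the notation from the proof of Proposition~\ref{P:focus}. Both parts rely on the identity
\begin{equation}\label{E:conj}
k^{-1}(-\Delta-k^2)\,B_{-k}(-\tau)g=B_{-k}(-\tau)\bigl(2i\partial_{x_d}-k^{-1}\Delta\bigr)g.
\end{equation}

For the function $f$ in \eqref{E:f}, this gives $\|(-\ld-k^2)f\|_{L^2}\leq C_Rk$. As $\psi(1)=1$, we have $|\psi(\sqrt\lambda/k)-1|\lesssim_\psi k^{-2}|\lambda-k^2|$ for all $\lambda\geq0$. By the spectral theorem,
$$
\|P_k^\Omega f-f\|_{L^2}\lesssim_\psi C_Rk^{-1}.
$$
This error can be included in \eqref{E:close} and \eqref{E:err}. After increasing $k_0$, we conclude that \eqref{E:focus} also holds with $P_k^\Omega e^{it\ld}$ in place of $e^{it\ld}$. We apply this to $\mu_nK$ at time $\mu_n^2t$ and rescale. For all large $n$, the result is
$$
\bigl\|P_{N_n}^\Omega e^{it\ld}\bigr\|_{L^1\to L^\infty}\gtrsim\Lambda(R_n)\,t^{-\frac d2},\qtq{where}N_n:=\mu_nk_n\in2^\Z.
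$$
This proves \eqref{E:LP}.

Now let $d=3$. In Proposition~\ref{P:focus} we take $t=\frac43$, so that $\tau=\frac13$ and $\tau'=1$, and we set
$$
\tilde f:=\bigl[1+k^{-2}(-\Delta-k^2)^2\bigr]f\in C_c^\infty(\Omega).
$$
By \eqref{E:f} and \eqref{E:conj},
$$
\lim_{k\to\infty}\|\tilde f\|_{L^1}=\bigl\|(1-4\partial_{x_d}^2)e^{-i\tau\Delta}v\bigr\|_{L^1}.
$$
According to \eqref{E:in}, the function $e^{-i\tau\Delta}v$ is the product of a fixed Schwartz function of $x_d$ and a function of $x'$ whose $L^1$ norm is $O(\|\hat a_R\|_{L^1})$. The limit is therefore bounded independently of $R$. Furthermore, $\tilde f$ is supported within distance $k/5$ of $(0,2k/3)$, while by \eqref{E:E} the box $E$ lies within distance $C_R$ of $(0,2k)$. Increasing $k_0$ once more, we may assume that
\begin{equation}\label{E:tildef}
\|\tilde f\|_{L^1}\lesssim1\qtq{and}\dist(\supp\tilde f,E)\geq k.
\end{equation}
By the definition of $\tilde f$, we have $e^{it\ld}f=m(-\ld)\tilde f$, where
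$$
m(\lambda):=\frac{e^{-it\lambda}}{1+k^{-2}(\lambda-k^2)^2}\qtq{and}\|m\|_{L^1(\R)}=\pi k.
$$

Suppose that \eqref{E:res} held for the obstacle $K$ of Theorem~\ref{T:main}. In three dimensions this inequality is invariant under dilation, so it would hold with the same constant $C$ outside each $\mu_nK$. We work with this dilate, for which $R=R_n$ and $k=k_n$, and write $\mathcal R(z)$ for the resolvent of its Dirichlet Laplacian. If $g$ is bounded and supported in $E$, then Stone's formula reads
$$
\langle m(-\Delta_{\mu_n\Omega})\tilde f,g\rangle=\lim_{\varepsilon\downarrow0}\frac1{2\pi i}\int_\R m(\lambda)\bigl\langle[\mathcal R(\lambda+i\varepsilon)-\mathcal R(\lambda-i\varepsilon)]\tilde f,g\bigr\rangle\,d\lambda.
$$
By \eqref{E:res} and \eqref{E:tildef}, the right-hand side is
$$
O\bigl(Ck^{-1}\|m\|_{L^1}\|\tilde f\|_{L^1}\|g\|_{L^1}\bigr)=O\bigl(C\|g\|_{L^1}\bigr).
$$
Thus $|e^{it\Delta_{\mu_n\Omega}}f|\lesssim C$ almost everywhere on $E$. By \eqref{E:focus}, however, the average of this function over $E$ is $\gtrsim\log R_n$. Sending $n\to\infty$ gives a contradiction.
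\end{proof}

\begin{thebibliography}{99}

\bibitem{EW} V. Enss and R. Weder, \emph{The geometrical approach to multidimensional inverse scattering.} J. Math. Phys. \textbf{36} (1995), 3902--3921.

\bibitem{GV} M. Goldberg and M. Visan, \emph{A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions.} Comm. Math. Phys. \textbf{266} (2006), 211--238.

\bibitem{I:str} O. Ivanovici, \emph{On the Schr\"odinger equation outside strictly convex obstacles.} Anal. PDE \textbf{3} (2010), 261--293.

\bibitem{I:ball} O. Ivanovici, \emph{Dispersion for the wave and Schr\"odinger equations outside a ball and counterexamples.} Preprint, arXiv:2012.08366.

\bibitem{IL} O. Ivanovici and G. Lebeau, \emph{Dispersion for the wave and the Schr\"odinger equations outside strictly convex obstacles and counterexamples.} C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 774--779.

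\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates.} Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KVZ:riesz} R. Killip, M. Visan, and X. Zhang, \emph{Riesz transforms outside a convex obstacle.} Int. Math. Res. Not. IMRN (2016), 5875--5921.

\bibitem{KVZ:nls} R. Killip, M. Visan, and X. Zhang, \emph{Quintic NLS in the exterior of a strictly convex obstacle.} Amer. J. Math. \textbf{138} (2016), 1193--1346.

\bibitem{LSZ} D. Li, H. Smith, and X. Zhang, \emph{Global well-posedness and scattering for defocusing energy-critical NLS in the exterior of balls with radial data.} Math. Res. Lett. \textbf{19} (2012), 213--232.

\bibitem{SS} H. Smith and C. Sogge, \emph{On the critical semilinear wave equation outside convex obstacles.} J. Amer. Math. Soc. \textbf{8} (1995), 879--916.

\bibitem{Wood} R. W. Wood, \emph{Phase-reversal zone-plates, and diffraction-telescopes.} Philos. Mag. (5) \textbf{45} (1898), 511--522.

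\end{thebibliography}

\end{document}
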